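\documentclass[11pt]{amsart}
\usepackage{geometry, amssymb, hyperref}
\usepackage[all]{xy}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Rfd}{\mathcal{R}^{fd}}
\newcommand{\Rac}{\mathcal{R}^{ac}}
\newcommand{\Rld}[1]{\mathcal{R}^{ld}({\mathbb J}#1)}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\Aex}{A^{\%}}
\newcommand{\wtA}{\widetilde{A}^{\%}}
\newcommand{\ehom}{\chi^{h}}
\newcommand{\etop}{\chi^{t}}
\newcommand{\thom}{\tau^{h}_{\rho}}
\newcommand{\ttop}{\tau^{t}_{\rho}}
\newcommand{\hl}{[0,\infty)}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\holim}{holim}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
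\newtheorem{remark}[theorem]{Remark}
\newtheorem{nn}[theorem]{}

\title[Additivity for topological torsion via transfer]{Additivity for the parametrized topological Reidemeister torsion via transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Badzioch and Dorabia{\l}a proved additivity formulas for the parametrized topological Euler characteristic and Reidemeister torsion of Dwyer, Weiss, and Williams. We give a short proof of both. An Eilenberg swindle on the cone over a simplex exhibits these invariants as transfers of a point which depends only on the base of the bundle. The formulas then follow from Waldhausen's additivity theorem.
\end{abstract}

\maketitle

\section{Introduction}
\label{INTRO}

Reidemeister torsion has been extended from finite complexes to fiber bundles by analysis \cite{BL}, by Morse theory \cite{Igusa}, and by homotopy theory \cite{DWW}. The last approach, due to Dwyer, Weiss, and Williams, does not need a smooth structure. To a bundle $p\colon E\to B$ of compact topological manifolds it assigns a topological Euler characteristic $\etop(p)$, which is a point of an infinite loop space $\Aex(p)$. If the fibers are acyclic with coefficients in a local system $\rho$, this point lifts to the topological Reidemeister torsion $\ttop(p)$, a point of the Whitehead space $\Phi^{t}_{\rho}(p)$.

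The classical Euler characteristic and torsion can be computed by cutting a complex into pieces. This paper concerns the corresponding property of $\etop$ and $\ttop$.

\begin{definition}
\label{DECOMP}
Let $p\colon E\to B$ be a bundle of compact topological manifolds, possibly with boundary. A \emph{decomposition} of $p$ consists of three subbundles $p_i\colon E_i\to B$ of compact topological manifolds, $i=0,1,2$, with $E_1\cup E_2=E$ and $E_1\cap E_2=E_0$. We write $j_i\colon E_i\to E$ for the inclusions.
\end{definition}

\begin{theorem}
\label{MAIN}
Let $p_0,p_1,p_2$ be a decomposition of $p$. Let $\rho$ be a locally constant sheaf on $E$ of finitely generated projective left modules over a ring $R$, and suppose that all fibers of $p,p_0,p_1,p_2$ have vanishing homology with coefficients in $\rho$. Then $\Phi^t_\rho(p)$ contains a preferred homotopy class of paths from $\ttop(p)$ to
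$$j_{1\ast}\ttop(p_1)+j_{2\ast}\ttop(p_2)-j_{0\ast}\ttop(p_0).$$
\end{theorem}

\begin{theorem}
\label{MAIN2}
Every decomposition of $p$ determines a preferred homotopy class of paths in $\Aex(p)$ from $\etop(p)$ to
$j_{1\ast}\etop(p_1)+j_{2\ast}\etop(p_2)-j_{0\ast}\etop(p_0)$.
\end{theorem}

Here ``preferred'' means that the path is given by a construction whose choices range over contractible spaces.

Both theorems are due to Badzioch and Dorabia{\l}a \cite{BD} in the case of a fiberwise codimension one splitting, where the fibers of $p$ are closed and $E_0$ is the common fiberwise boundary of $E_1$ and $E_2$. The difficulty is that $\etop(p)$ is defined using trivializations of $p$ over the simplices of $B$, and these need not respect the splitting. In \cite{BD} the formula for $\etop$ is proved first for a single manifold, then for flat bundles, and then for a universal split bundle. The last step uses bicollars, Siebenmann's isotopy extension theorem, and the theorems of Mather, McDuff, Segal, and Thurston, applied to a group of homeomorphisms preserving the splitting. The formula for $\ttop$ requires in addition that the resulting path be matched with a second one, constructed in bivariant $A$-theory.

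Our proof needs none of these steps. We construct a space $U$ and a point $u\in U$ which depend only on $B$, and show that pulling back along $p$ takes $u$ to $\ttop(p)$. This is a statement about one bundle at a time, so trivializations of different bundles never have to be compared. Pulling back is additive by Waldhausen's theorem, and both formulas follow at once. The geometric reason why this works is simple: a homotopy in a simplex which becomes small at infinity lifts, in any trivialization of a bundle with compact fibers, to a homotopy which becomes small at infinity. Manifold topology enters only through the result of \cite{DWW} that is needed to define the maps $j_{i\ast}$ in the statements (see \ref{INDUCED}).

Several ingredients have earlier sources. Waldhausen's additivity theorem was applied to the ordinary $A$-theory transfer, and to the homotopy version of torsion, by Dorabia{\l}a \cite{Do}. Smooth torsion is described as a lift of a transfer in \cite{BDW}, and its additivity is derived from that description in \cite{BDKW}. Swindles with bounded control over a cone go back to Pedersen and Weibel \cite{PW}, and the passage from there to continuous control appears in \cite{ACFP}. What we add is the identification of the topological invariants with a controlled transfer (Proposition \ref{COMPARE}). Additivity for the related parametrized Whitehead torsion is proved by Steimle \cite{St}. Other lifts of the Euler characteristic through the assembly map have been constructed from topological cobordism categories by Raptis and Steimle \cite{RS}, who leave agreement with $\etop$ as an expectation, and from dualizable categories by Bartels and Nikolaus (see \cite{Harr}). We use none of these constructions and work with the original invariants.

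\begin{nn}{\bf Organization of the paper.}
Section \ref{DWW} lists the definitions and facts which we take from \cite{Wal} and \cite{DWW}. In \S\ref{DISCS} we construct the point $u$, and in \S\ref{TRANSFER} we identify its transfer with the torsion. Theorems \ref{MAIN} and \ref{MAIN2} are proved in \S\ref{ADDITIVITY}.
\end{nn}

\section{The Dwyer-Weiss-Williams invariants}
\label{DWW}

This section contains only background. The definitions are those of \cite{DWW}, in the form used in \cite[\S2]{BD}.

\begin{nn}{\bf $K$-theory.}
\label{KTH}
We write $K(\C)$ for the $K$-theory infinite loop space of a Waldhausen category $\C$. Our diagrams of categories commute up to the canonical isomorphisms between iterated pushouts and pullbacks. Accordingly, diagrams of spaces and natural homotopies are understood in the homotopy coherent sense. We use two facts.

(K1) There is a natural map $|w\C|\to K(\C)$, and a natural weak equivalence of exact functors induces a homotopy \cite[1.3]{Wal}. Suppose that $x\mapsto\C_x$ is a diagram of Waldhausen categories. A \emph{characteristic} consists of objects $c_x\in\C_x$ and weak equivalences $f_\ast c_x\to c_y$, for $f\colon x\to y$, compatible with composition. It determines a point of $\holim_x|w\C_x|$, and so of $\holim_xK(\C_x)$. Compatible weak equivalences $c_x\to c'_x$ between two characteristics determine a path.

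(K2) Let $S_2\C$ be the Waldhausen category of cofibration sequences $c'\rightarrowtail c\to c''$ in $\C$. The additivity theorem \cite[1.4.2]{Wal} says that $(c',c'')\colon K(S_2\C)\to K(\C)\times K(\C)$ is an equivalence. Split sequences give a natural section of this map. Hence there is a homotopy $c\simeq c'+c''$ of maps $K(S_2\C)\to K(\C)$, natural in $\C$.

By a \emph{cospan} we mean a diagram $\mathbf C=(\C_0\to\C_1\leftarrow\C_2)$ of exact functors. We write $K(\mathbf C)$ for the homotopy pullback of the three $K$-theory spaces, and $\alpha\colon K(\mathbf C)\to K(\C_0)$ for the projection.
\end{nn}

\begin{nn}{\bf Excisive $A$-theory.}
\label{MODEL}
A compact Euclidean neighborhood retract (ENR) $X$ gives rise, functorially, to a cospan
$$\bR(X)=\bigl(\Rfd(X)\overset{I}{\longrightarrow}\Rld{X}\overset{J}{\longleftarrow}\V(X)\bigr)$$
\cite[\S7]{DWW}. Here $\Rfd(X)$ consists of the homotopy finitely dominated retractive spaces over $X$, with the usual cofibrations and homotopy equivalences. The category $\Rld{X}$ is its locally finitely dominated analog over $X\times\hl$, with homotopies controlled at $X\times\{\infty\}$. The objects of $\V(X)$ are the retractive ENRs over $X\times\hl$ with proper retraction. The functor $J$ is the inclusion, and $I$ is pushforward along $X\times\{0\}\subset X\times\hl$. One sets
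$$A(X)=K(\Rfd(X)),\qquad \Aex(X)=K(\bR(X)),$$
and $\alpha\colon\Aex(X)\to A(X)$ is the assembly map.

If $W$ is a space over some base, $W_+$ will denote the retractive space obtained by adding a disjoint copy of the base. We need the following sufficient conditions, which come from the definitions of the Waldhausen structures in \cite[\S7]{DWW}. Let $W,W'$ be ENRs with proper maps to $X\times\hl$, and let $f\colon W\to W'$ be a map over $X\times\hl$.
\begin{itemize}
\item[(C1)] If $f$ is a closed embedding, then $f_+$ is a cofibration in $\V(X)$, and so in $\Rld{X}$.
\end{itemize}
Suppose next that we have a map $g\colon W'\to W$ and homotopies $gf\simeq\id$ and $fg\simeq\id$, not necessarily over the base. Their \emph{tracks} are the images in $X\times\hl$ of the paths traced by single points. Assume that the projections of the tracks to $\hl$ have uniformly bounded diameter.
\begin{itemize}
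\item[(C2)] If the diameters of their projections to $X$ tend uniformly to $0$ as the tracks go to infinity, then $f_+$ is a weak equivalence in $\Rld{X}$.
\item[(C3)] If every track projects to a single point of $X$, then $f_+$ is a weak equivalence in $\V(X)$.
\end{itemize}
Since $X$ is compact, the hypothesis of (C2) does not depend on the metric. Weak equivalences in $\V(X)$ are subject to stricter control in the direction of $X$, so that $\V(X)$ admits an Eilenberg swindle. Condition (C3) is the extreme case in which there is no motion in that direction at all.
\end{nn}

\begin{nn}{\bf Euler characteristics.}
\label{EULER}
As in \cite{DWW} and \cite{BD}, the base $B$ is the realization of a simplicial set. For a simplex $x$ let $\Delta_x$ be the corresponding standard simplex, and let $p_x\colon E_x\to\Delta_x$ be the pullback of $p$. Consider the equivalence relations $\theta$ on $E_x$ for which the quotient map $\theta\colon E_x\to E_x^\theta$ and $p_x$ together give a homeomorphism $E_x\cong E_x^\theta\times\Delta_x$. The pairs $(x,\theta)$ form a second simplicial set, whose simplicial operators induce homeomorphisms of the spaces $E_x^\theta$. Taking homotopy limits over the two categories of simplices gives a commutative square
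\begin{equation}
\label{SQUARE}
\vcenter{\xymatrix{
\Gamma(p):=\holim_x\Aex(E_x)\ar[r]^-{\beta}\ar[d]_{\alpha} &
\Aex(p):=\holim_{(x,\theta)}\Aex(E_x^\theta)\ar[d]^{\alpha}\\
A(p):=\holim_xA(E_x)\ar[r]^-{\beta} &
A'(p):=\holim_{(x,\theta)}A(E_x^\theta)
}}
\end{equation}
where $\beta$ is restriction along $(x,\theta)\mapsto x$ followed by $\theta_\ast$.

The homotopy Euler characteristic $\ehom(p)\in A(p)$ is given by the characteristic $(E_x)_+\in\Rfd(E_x)$. The topological Euler characteristic $\etop(p)\in\Aex(p)$ is given by the objects $(E_x^\theta)_+$, taken in all three categories of $\bR(E_x^\theta)$. In the last two, $E_x^\theta$ is placed over $E_x^\theta\times\{0\}$. The weak equivalences $\theta_+\colon(E_x)_+\to(E_x^\theta)_+$ in $\Rfd(E_x^\theta)$ give a path $\sigma_p$ from $\beta\ehom(p)$ to $\alpha\etop(p)$.
\end{nn}

\begin{nn}{\bf Reidemeister torsions.}
\label{TORSION}
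For $Y\in\Rfd(E_x)$ let $L(Y)$ be the singular chain complex of the pair $(Y\cup_{E_x}E,E)$ with coefficients in $\rho$. With Thomason's variant of the $S_\bullet$-construction, these functors induce a map of infinite loop spaces
$$\lambda\colon A(p)\to\holim_xK(R),$$
where $K(R)$ is formed from chain complexes of projective modules \cite[p.~43]{DWW}. Its homotopy fiber is denoted by $\Phi^h_\rho(p)$. If the fibers of $p$ are $\rho$-acyclic, the weak equivalences $0\to L((E_x)_+)$ join the basepoint to $\lambda\ehom(p)$. This path lifts $\ehom(p)$ to the homotopy torsion $\thom(p)\in\Phi^h_\rho(p)$.

Let $\wtA(p)$ be the homotopy pullback of $A(p)\to A'(p)\leftarrow\Aex(p)$. The space $\Phi^t_\rho(p)$ is the homotopy fiber of $\wtA(p)\to A(p)\to\holim_xK(R)$. Equivalently,
\begin{equation}
\label{PHI}
\Phi^t_\rho(p)=\holim\bigl(\Phi^h_\rho(p)\longrightarrow A'(p)\overset{\alpha}{\longleftarrow}\Aex(p)\bigr).
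\end{equation}
The topological torsion is the point $\ttop(p)=(\thom(p),\sigma_p,\etop(p))$ of this space.
\end{nn}

\begin{nn}{\bf Induced maps.}
\label{INDUCED}
For a bundle of compact topological manifolds both maps $\beta$ in \eqref{SQUARE} are equivalences \cite[Corollary 2.7]{DWW}. Hence so is the map $\kappa\colon\Gamma(p)\to\wtA(p)$ over $A(p)$ given by that square. An inclusion of a subbundle acts on $\Gamma(-)$ and $A(-)$ one simplex at a time, and by excision it is compatible with $\lambda$. Transporting this action along $\beta$ and $\kappa$ defines the maps $j_{i\ast}$ in Theorems \ref{MAIN} and \ref{MAIN2}. We make no other use of the fact that $\beta$ is an equivalence.
\end{nn}

\section{Families of discs}
\label{DISCS}

Our aim in this section is to construct the point $u$. No bundle is involved yet.

Let $\Delta\subset\mathbb R^{n+1}$ be a standard simplex. The map $(b,t)\mapsto(1+t)b$ identifies $\Delta\times\hl$ with the truncated cone
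$$C(\Delta)=\{v\in\mathbb R^{n+1}\mid v_i\geq0,\ \textstyle\sum_iv_i\geq1\},$$
which we equip with the $\ell^1$-metric. For $v=(1+t)b$ and $v'=(1+t')b'$ we have $\|v\|=1+t$ and $(1+t)(b-b')=v-v'+(t'-t)b'$. Therefore
\begin{equation}
\label{ESTIMATE}
|t-t'|\leq\|v-v'\|,\qquad \|b-b'\|\leq\frac{2\|v-v'\|}{1+t}.
\end{equation}

\begin{definition}
\label{FAMILY}
A \emph{family of discs} over $\Delta$ is a proper map $r\colon Z\to C(\Delta)$, where $Z$ is a disjoint union of at most countably many closed discs $Z_k$, such that the dimensions of the $Z_k$ and the diameters of the sets $r(Z_k)$ are bounded. Let $\D(\Delta)$ be the category of the retractive spaces $Z_+$ over $C(\Delta)$ obtained in this way, with all retractive maps. A morphism $Z_+\to Z'_+$ is a cofibration if it maps $Z$ homeomorphically onto a union of discs of $Z'$. It is a weak equivalence if it is bijective on $\pi_0$.

The category $\F(\Delta)$ is defined in the same way, using finite disjoint unions of discs mapping to $\Delta$.
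\end{definition}

The pushout of a cofibration $Z_+\to(Z\sqcup Y)_+$ along $Z_+\to Z'_+$ is $(Z'\sqcup Y)_+$. The functor $\pi_0$ to pointed sets preserves these pushouts, which proves the gluing axiom. Thus $\D(\Delta)$ and $\F(\Delta)$ are Waldhausen categories.

\begin{remark}
\label{SPLIT}
All cofibrations in these two categories are inclusions of summands. Consequently, a functor from either of them to a Waldhausen category is exact as soon as it preserves finite coproducts (including the zero object) and weak equivalences.
\end{remark}

Placing a finite family over $\Delta\times\{0\}$ gives an exact functor $I$, and so a cospan
$$\bD(\Delta)=\bigl(\F(\Delta)\overset{I}{\longrightarrow}\D(\Delta)\longleftarrow0\bigr).$$
If $\varphi\colon\Delta\to\Delta'$ is a simplicial map, then $\varphi\times\id\colon C(\Delta)\to C(\Delta')$ is the restriction of the linear extension of $\varphi$. It is proper and does not increase distances. Hence $\bD(\Delta)$ is a functor of $\Delta$.

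\begin{lemma}
\label{SWINDLE}
The space $K(\D(\Delta))$ is contractible.
\end{lemma}

\begin{proof}
Fix a vertex $b_0$ of $\Delta$. Translation by a nonnegative multiple of the vector $b_0$ maps $C(\Delta)$ isometrically into itself. For a family $(Z,r)$ put
$$sZ=(Z,\ r+b_0),\qquad TZ=\bigl(Z\times[0,1],\ (z,a)\mapsto r(z)+ab_0\bigr),\qquad SZ=\coprod_{m\geq0}s^mZ.$$
These are again families of discs. Indeed, $T$ raises dimensions and diameters by at most $1$, while $s$ and $S$ leave them unchanged; and $SZ$ is proper because $s^mZ$ lies over $\Delta\times[m,\infty)$. A morphism $Z_+\to Z'_+$ amounts to a map over $C(\Delta)$ from a union of discs of $Z$ to $Z'$, the remaining discs being sent to the base. So $s,T,S$ are endofunctors of $\D(\Delta)$, and they are exact by Remark \ref{SPLIT}.

The two ends of the cylinder give natural weak equivalences $\id\to T\leftarrow s$. Thus $s_\ast=\id$ on the groups $\pi_qK(\D(\Delta))$, $q\geq0$. Since $S\cong\id\vee sS$, we get $S_\ast=\id+S_\ast$, and all these groups vanish.
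\end{proof}

\begin{definition}
\label{UNIT}
Let $U=\holim_xK(\bD(\Delta_x))$, where $x$ runs over the simplices of $B$. By Lemma \ref{SWINDLE} the projection
$$\alpha\colon U\to\holim_xK(\F(\Delta_x))$$
is an equivalence. The objects $(\Delta_x)_+\in\F(\Delta_x)$, with the maps $\Delta_x\to\Delta_y$, form a characteristic. Let $e$ be the resulting point of the target. We let $u$ be a lift of $e$ to $U$, that is, a point of the contractible homotopy fiber of $\alpha$ over $e$.
\end{definition}

\section{From transfer to torsion}
\label{TRANSFER}

In this section $p\colon E\to B$ is a single bundle of compact topological manifolds with $\rho$-acyclic fibers. Let $\Rac(E_x)\subset\Rfd(E_x)$ be the full Waldhausen subcategory of those $Y$ for which $H_\ast(Y,E_x;\rho)=0$, and put
$$\bR^{ac}(E_x)=\bigl(\Rac(E_x)\overset{I}{\longrightarrow}\Rld{E_x}\longleftarrow0\bigr),
\qquad N(p)=\holim_xK(\bR^{ac}(E_x)).$$
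The inclusions $\bR^{ac}(E_x)\subset\bR(E_x)$ give a map $N(p)\to\Gamma(p)\overset{\kappa}{\to}\wtA(p)$. On $\Rac(E_x)$ the functor $L$ takes values in acyclic complexes. Their $K$-theory is contractible, since all maps between them are weak equivalences. We therefore obtain a canonical lift
$$\mu\colon N(p)\to\Phi^t_\rho(p).$$
This is a map of infinite loop spaces, and by \ref{INDUCED} it commutes with the maps induced by inclusions of subbundles with $\rho$-acyclic fibers.

For an object $Z_+$ of $\F(\Delta_x)$ or $\D(\Delta_x)$ define
$$p_x^\ast(Z_+)=(E_x\times_{\Delta_x}Z)_+.$$
This is a retractive space over $E_x$ or $E_x\times\hl$, respectively.

\begin{lemma}
\label{EXACT}
These functors form a map of cospans $p_x^\ast\colon\bD(\Delta_x)\to\bR^{ac}(E_x)$, natural in $x$.
\end{lemma}

\begin{proof}
The functors commute with $I$ and preserve finite coproducts. They are natural because $E_x\times_{\Delta_x}Z=E_y\times_{\Delta_y}Z$ for a morphism $x\to y$. By Remark \ref{SPLIT} it remains to check that they take values in the stated categories and preserve weak equivalences. For this we may choose a trivialization $E_x\cong M\times\Delta_x$, which identifies $E_x\times_{\Delta_x}Z$ with $M\times Z$.

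For $Z_+\in\F(\Delta_x)$ the space $M\times Z$ is a compact ENR. It is $\rho$-acyclic, since each map $M\times Z_k\to E_x$ is a homotopy equivalence. A weak equivalence in $\F(\Delta_x)$ is a homotopy equivalence, and remains one after multiplication by $M$.

For $Z_+\in\D(\Delta_x)$ the space $M\times Z$ is an ENR, by the bound on dimensions, and its map to $E_x\times\hl$ is proper. So $(M\times Z)_+$ is an object of $\Rld{E_x}$. Let $f\colon(Z,r)\to(Z',r')$ be a weak equivalence. Since discs are contractible, we can choose a homotopy inverse of $f$, and the two homotopies, one disc at a time. Multiply them by $\id_M$. Every track then lies in a set of the form $\{m\}\times r(Z_k)$ or $\{m\}\times r'(Z'_k)$. Let $d$ bound the diameters of all $r(Z_k)$ and $r'(Z'_k)$. By \eqref{ESTIMATE}, a track which meets $E_x\times\{t\}$ has diameter at most $d$ in $\hl$, and at most $4d/(1+t)$ in $M\times\Delta_x$. Thus (C2) applies.
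\end{proof}

Passing to $K$-theory and homotopy limits gives the \emph{transfer} $p^!\colon U\to N(p)$. Its definition involves no trivializations.

\begin{proposition}
\label{COMPARE}
There is a preferred path in $\Phi^t_\rho(p)$ from $\ttop(p)$ to $\mu p^!(u)$.
\end{proposition}

\begin{proof}
By \eqref{PHI}, the homotopy fiber of $\Phi^t_\rho(p)\to\Phi^h_\rho(p)$ over $\thom(p)$ is
$$\Lambda=\operatorname{hofib}_{\beta\ehom(p)}\bigl(\alpha\colon\Aex(p)\to A'(p)\bigr),$$
and $\ttop(p)$ is given by the point $(\sigma_p,\etop(p))\in\Lambda$. The functors $p_x^\ast$ take the characteristic $(\Delta_x)_+$ to $(E_x)_+$, and the path defining $\thom(p)$ runs in the $K$-theory of acyclic complexes. Hence $\mu p^!(u)$ also lies over $\thom(p)$, and gives a second point of $\Lambda$. We will lift both points to a contractible space $\Lambda_0$ mapping to $\Lambda$.

Consider the cospan
$$\bD_0=\bigl(\F(\Delta^0)\overset{I}{\longrightarrow}\D(\Delta^0)\overset{\id}{\longleftarrow}\D(\Delta^0)\bigr).$$
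For a compact ENR $X$, the rule $Z_+\mapsto(X\times Z)_+$ defines a map of cospans $\bD_0\to\bR(X)$, natural with respect to homeomorphisms of $X$. Exactness is checked as in Lemma \ref{EXACT}. This time each track projects to a single point of $X$, so (C3) shows that the functor $\D(\Delta^0)\to\V(X)$ is exact as well.

Let $c\colon\Delta_x\to\Delta^0$ be the constant map. The homeomorphisms
$$\theta\times\id\colon E_x\times_{\Delta_x}Z\longrightarrow E_x^\theta\times Z$$
show that the following square of cospans commutes, naturally in $(x,\theta)$:
$$\xymatrix@C=4em{
\bD(\Delta_x)\ar[r]^{p_x^\ast}\ar[d]_{c_\ast} & \bR(E_x)\ar[d]^{\theta_\ast}\\
\bD_0\ar[r]^{E_x^\theta\times-} & \bR(E_x^\theta)
}$$
Apply $K$ and take homotopy limits, over $(x,\theta)$ in the lower right corner and over $x$ in the other three. Then, in each corner, take the homotopy fiber of $\alpha$ over the image of $e$. We get a commutative square of spaces whose lower right corner is $\Lambda$. Its lower left corner $\Lambda_0$ is contractible, because the right leg of $\bD_0$ is an identity functor.

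The point $u$ lies in the upper left corner, and its image by way of the upper right corner is the point of $\Lambda$ given by $\mu p^!(u)$. So $c_\ast u\in\Lambda_0$ is a lift of that point.

To lift the other point, take the one-point family $(\Delta^0)_+$, in all three categories of $\bD_0$ and for all $x$. This defines a point of $\holim_xK(\bD_0)$. The weak equivalences $c_+\colon(\Delta_x)_+\to(\Delta^0)_+$ in $\F(\Delta^0)$ give a path from $c_\ast e$ to its image under $\alpha$. The point and the path together form an element $w\in\Lambda_0$. Multiplication by $E_x^\theta$ turns $(\Delta^0)_+$ into $(E_x^\theta)_+$, and turns $c$ into the projection $\theta\colon E_x\cong E_x^\theta\times\Delta_x\to E_x^\theta$. By \ref{EULER}, the image of $w$ in $\Lambda$ is therefore $(\sigma_p,\etop(p))$.

The space of paths from $w$ to $c_\ast u$ in $\Lambda_0$ is contractible, and the image of any such path is the required one.
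\end{proof}

\section{Additivity for the transfer and for torsion}
\label{ADDITIVITY}

We now assume the hypotheses of Theorem \ref{MAIN}. The transfers of the four bundles $p,p_0,p_1,p_2$ have the same domain $U$.

\begin{proposition}
\label{ADDTR}
There is a preferred homotopy
$$p^!\simeq j_{1\ast}p_1^!+j_{2\ast}p_2^!-j_{0\ast}p_0^!$$
of maps $U\to N(p)$.
\end{proposition}

\begin{proof}
Put $P=p_x^\ast$ and $P_i=j_{i\ast}(p_i)_x^\ast$. These are maps of cospans $\bD(\Delta_x)\to\bR^{ac}(E_x)$. For $Z_+$ in $\F(\Delta_x)$ or $\D(\Delta_x)$ we have $P(Z_+)=W_+$ and $P_i(Z_+)=(W_i)_+$, where
$$W=E_x\times_{\Delta_x}Z,\qquad W_i=(E_i)_x\times_{\Delta_x}Z.$$
The $W_i$ are ENRs, closed in $W$, with union $W_1\cup W_2=W$ and intersection $W_1\cap W_2=W_0$. The inclusions among them are cofibrations: in $\Rac(E_x)$ because closed pairs of ENRs have the homotopy extension property, and in $\Rld{E_x}$ by (C1). Since $W$ is the pushout of $W_1\leftarrow W_0\to W_2$, the quotient $Q=P/P_1$ is canonically isomorphic to $P_2/P_0$. We obtain cofibration sequences
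$$P_1\rightarrowtail P\to Q,\qquad P_0\rightarrowtail P_2\to Q.$$

The functor $Q$ preserves finite coproducts, and it preserves weak equivalences by the gluing axiom. By Remark \ref{SPLIT}, each of the two sequences defines exact functors
$$\F(\Delta_x)\to S_2\Rac(E_x),\qquad \D(\Delta_x)\to S_2\Rld{E_x}.$$
They commute with $I$ and are natural in $x$, because exact functors preserve quotients. Let $q\colon U\to N(p)$ be the map induced by $Q$. The natural homotopy of (K2) now gives
$$p^!\simeq j_{1\ast}p_1^!+q,\qquad j_{2\ast}p_2^!\simeq j_{0\ast}p_0^!+q.$$
Since $N(p)$ is an infinite loop space, we can solve the second relation for $q$ and substitute in the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Evaluate the homotopy of Proposition \ref{ADDTR} at $u$ and apply $\mu$. As $\mu$ is an infinite loop map commuting with the $j_{i\ast}$, this gives the middle path in the chain
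\begin{align*}
\ttop(p)&\simeq\mu p^!(u)\\
&\simeq j_{1\ast}\mu p_1^!(u)+j_{2\ast}\mu p_2^!(u)-j_{0\ast}\mu p_0^!(u)\\
&\simeq j_{1\ast}\ttop(p_1)+j_{2\ast}\ttop(p_2)-j_{0\ast}\ttop(p_0).
\end{align*}
The first and last paths come from Proposition \ref{COMPARE}, applied to each of the four bundles separately. The choices made are the point $u$ and, given $u$, one path in each of the four spaces $\Lambda_0$. They form a contractible space, so the homotopy class of the concatenation does not depend on them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN2}]
Apply Theorem \ref{MAIN} to the zero sheaf, for which every space is acyclic. The projection $\Phi^t_\rho(p)\to\Aex(p)$ is an infinite loop map, commutes with the $j_{i\ast}$, and takes $\ttop$ to $\etop$. It carries the path constructed above to the required one.
\end{proof}

\end{document}
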